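\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{On manifolds and compacta having no stable intersection with planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compactum in $\re^n$ is removable from a plane if arbitrarily small
continuous moves take it off that plane. Chogoshvili claimed in 1938 that
every $k$-dimensional compactum is irremovable from some plane of
codimension $k$. The claim is known to be false for general compacta and true
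for $2$-dimensional ANRs. We show that it fails for cells and spheres
of every dimension $k\geq 3$, already in $\re^{k+2}$. In fact, every closed
orientable smooth $k$-submanifold of $\re^{k+2}$, $k \geq 3$, can be re-embedded
there as a counterexample, and every compactum of dimension $k\geq 3$ embeds
in $\re^{2k+3}$ as a counterexample. It follows that the
Cesari--Federer inequality for the Lebesgue area does not extend to all
continuous maps of a $k$-cell when $k\geq 3$.
\bigskip
\\
{\bf Math. Subj. Class.:} 54F45 (55M10 57N35 28A75)
\end{abstract}

\section{Introduction}
Throughout, maps are continuous, compacta are metric, $I=[0,1]$, and a plane is
an affine subspace of $\re^n$. A compactum $X\subset \re^n$ has a {\em stable
intersection} with a plane $P$ if $f(X)\cap P\neq\emptyset$ for all maps
$f:X\lo\re^n$ close enough to the inclusion. Otherwise $X$ is {\em removable}
from $P$.

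By a classical theorem of Alexandroff, a $k$-dimensional compactum in
$\re^n$ has a stable intersection with some polyhedron of dimension $n-k$.
Chogoshvili \cite{chogoshvili} asserted that a plane can serve as this
polyhedron. His proof was later found to have a gap, and the assertion became
known as the Chogoshvili, or Chogoshvili--Pontrjagin, conjecture.

\begin{conjecture}
\label{conjecture}
Every $k$-dimensional compactum in $\re^n$ has a stable intersection with some
plane of codimension $k$.
\end{conjecture}

The conjecture is obvious for $k\leq 1$ and for $k=n$. It also holds for
$k=n-1$, since an $(n-1)$-dimensional compactum separates some open ball.
Sternfeld \cite{sternfeld} disproved the version in which only planes parallel to
coordinate planes are allowed; see also \cite{ancel-dobrowolski}.
For the conjecture itself there are two results, pointing in opposite
directions.

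\begin{theorem}
{\rm ({\bf Dranishnikov} \cite{dranishnikov})}
\label{dranishnikov}
Some $2$-dimensional compactum in $\re^4$ is removable from every plane of
codimension $2$.
\end{theorem}

\begin{theorem}
{\rm ({\bf Dobrowolski--Levin--Rubin} \cite{dlr})}
\label{dlr}
Conjecture \ref{conjecture} holds for $2$-dimensional $LC^1$ compacta, and in
particular for topological $2$-cells and surfaces.
\end{theorem}

They leave the problem of whether the conjecture holds for locally nice
compacta (ANRs, manifolds, or at least cells) of dimension $k\geq 3$. To the
best of our knowledge it has been open even for the $3$-cell. We solve it in the
negative. Observe that $\lfloor k/2\rfloor+2\leq k$ exactly when $k\geq 3$.

\begin{theorem}
\label{main}
Let $k\geq 3$.

(i) Every closed connected orientable smooth $k$-manifold that embeds smoothly in
$\re^{k+2}$ has a topological embedding in $\re^{k+2}$ whose image is removable
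from all planes of codimension $k$.

(ii) The sphere $S^k$ has an embedding in $\re^{k+2}$ whose image is removable
from all planes of codimension $\geq\lfloor k/2\rfloor+2$.

(iii) Every $k$-dimensional compactum has an embedding in $\re^{2k+3}$ whose
image is removable from all planes of codimension $\geq\lfloor k/2\rfloor+2$.
\end{theorem}

By (iii), no intrinsic hypothesis on the compactum can save the conjecture in
dimensions $k\geq 3$. By (ii) and the positive results above, the case of
cells is completely decided.

\begin{corollary}
\label{cells}
Conjecture \ref{conjecture} holds for all topological $k$-cells in $\re^n$ if
and only if $k\leq 2$ or $n\leq k+1$.
\end{corollary}

Theorem \ref{main} also settles a question from the theory of surface area. The
Lebesgue area ${\cal L}(f)$ of a map $f:I^k\lo\re^n$ is the lower limit of the
$k$-dimensional areas of PL maps converging uniformly to $f$. A basic result of
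the theory is the inequality
$$ {\cal L}(f)\leq \sum_\pi {\cal L}(\pi\circ f), \eqno{(*)}$$
where $\pi$ runs over the projections onto the coordinate $k$-planes. It is due
to Cesari for $k=2$, $n=3$ (see \cite{cesari}). Federer \cite{federer} proved it
for $k=2$ and all $n$, and for $k>2$ under the assumption that $f(I^k)$ has zero
$(k+1)$-dimensional Hausdorff measure. That assumption cannot be dropped.

\begin{corollary}
\label{area}
For every $k\geq 3$ there is an embedding $h:I^k\lo\re^{k+2}$ with
${\cal L}(h)>0$ and ${\cal L}(\pi\circ h)=0$ for every linear map
$\pi:\re^{k+2}\lo\re^k$. In particular, $(*)$ fails for $h$.
\end{corollary}

The proof has two parts. The first starts from a family of disjoint copies of a
space such that every plane misses one of the copies, and folds the family
repeatedly until it shrinks to a single copy. The second produces the initial
family. This is easy for (ii) and (iii). For (i) the fundamental group of a
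codimension $2$ complement is in the way, and here we use the idea by which
Levin \cite{levin} reached codimension $2$ in the unstable intersection
conjecture: the fundamental group of a complement can be killed by cells of
dimension $\leq 3$ without changing the higher homology
\cite[Section 4]{levin}. We carry out this plus construction by surgery, so that
the ambient space remains a sphere.

Section \ref{evasive} sets up the families of copies. They are folded in
Section \ref{folding}, and the plus construction is performed in
Section \ref{plus}. Section \ref{main-result} contains the proofs of
Theorem \ref{main} and its corollaries, and Section \ref{remarks} lists what
remains open.

\section{Evasive maps}
\label{evasive}
In this section and the next we fix integers $1\leq j\leq n$, and a {\em plane}
is a plane of codimension $j$ in $\re^n$. Products carry the maximum metric,
$O_\epsilon(A)$ is the open $\epsilon$-neighborhood of $A$, and $T$ stands for
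$I$ or $I^2$.

Polyhedra are compact and lie in Euclidean spaces. It is convenient to work
with semialgebraic maps. They include the PL maps of polyhedra, are closed
under composition, and do not raise the dimension of semialgebraic sets
\cite[Chapter 2]{bcr}.

\begin{definition}
Let $X$ be a compactum and $F:X\times T\lo\re^n$ a map. The sets $F(x\times T)$,
$x\in X$, are the tracks of $F$, and the sets $F(X\times p)$, $p\in T$, are its
sections. The map $F$ is evasive if every plane misses some section.
\end{definition}

\begin{proposition}
\label{finite}
If $F$ is evasive, there are $\delta>0$ and a finite set $S$ in the interior
of $T$ such that every plane is at distance $>\delta$ from $F(X\times p)$ for
some $p\in S$. In particular, all maps close to $F$ are evasive.
\end{proposition}
{\bf Proof.} Take a closed ball containing $O_2(F(X\times T))$. If
$\delta\leq 1$, only the planes meeting this ball need to be considered, and they
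form a compact space. The distance from a plane $P$ to $F(X\times p)$ is
continuous in $(P,p)$. Hence the open sets
$\{P:{\rm dist}(P,F(X\times p))>\delta\}$, with $p$ interior to $T$ and
$0<\delta\leq 1$, cover that space. Pass to a finite subcover. $\black$
\\

The same argument proves the following fact.
\begin{itemize}
\item[$(\dagger)$] If no plane meets all of the compacta
$Y_1,\dots,Y_N\subset\re^n$, there is $\gamma>0$ such that every plane is at
distance $>\gamma$ from one of them.
\end{itemize}
From now on $N=j(n+1)+1$.

\begin{proposition}
\label{general-position}
Let $Y_1,\dots,Y_N\subset\re^n$ be compact semialgebraic sets of dimension
$\leq j-1$.

(i) There are arbitrarily short vectors $a_1,\dots,a_N$ such that no plane meets
all the sets $Y_i+a_i$.

(ii) If the $Y_i$ are pairwise disjoint, there is a compactly supported PL
homeomorphism $\theta$ of $\re^n$, arbitrarily close to the identity, such that no
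plane meets all the sets $\theta(Y_i)$.
\end{proposition}
{\bf Proof.} (i) A plane is given by an equation $Ay=b$, where
$A:\re^n\lo\re^j$ is a linear surjection. It meets $Y_i+a_i$ if and only if
$Aa_i\in b-A(Y_i)$. For fixed $(A,b)$ this confines $a_i$ to a set of dimension
$\leq (j-1)+(n-j)=n-1$. Therefore the tuples $(A,b,a_1,\dots,a_N)$ for which the
plane meets all the $Y_i+a_i$ form a semialgebraic set of dimension at most
$$j(n+1)+N(n-1)<Nn .$$
Its projection to the space $\re^{Nn}$ of tuples $(a_1,\dots,a_N)$ has empty
interior.

(ii) Take compactly supported PL functions $\lambda_i$ on $\re^n$ that equal $1$ on
$Y_i$ and $0$ on the other sets. Put $\theta(y)=y+\sum\lambda_i(y)a_i$ with the
$a_i$ from (i). If the $a_i$ are short, $\theta-{\rm id}$ has Lipschitz
constant $<1$, so $\theta$ is a homeomorphism. $\black$

\begin{definition}
A map $F':X\times T\lo\re^n$ is an $\epsilon$-refinement of
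$F:X\times T\lo\re^n$ if

(a) all tracks of $F'$ have diameter $<\epsilon$;

(b) $F'(x\times T)\subset O_\epsilon(F(x\times T))$ for all $x\in X$;

(c) $F'(x\times T)\cap F'(y\times T)=\emptyset$ whenever $d(x,y)\geq\epsilon$.
\end{definition}

\begin{proposition}
\label{limit}
Let $\cal F$ be a non-empty collection of evasive maps $X\times T\lo\re^n$ such
that every member of $\cal F$ has an $\epsilon$-refinement in $\cal F$ for every
$\epsilon>0$. Then there is an embedding $h:X\lo\re^n$ such that $h(X)$ is removable
from all planes.
\end{proposition}
{\bf Proof.} Take $F_0\in\cal F$ and $\epsilon_1=1$. Given $F_{i-1}$ and
$\epsilon_i$, let $F_i\in\cal F$ be an $\epsilon_i$-refinement of $F_{i-1}$. By (c)
and compactness there is $\eta_i>0$ such that the tracks $F_i(x\times T)$ and
$F_i(y\times T)$ are at distance $\geq\eta_i$ whenever $d(x,y)\geq\epsilon_i$.
Choose $0<\epsilon_{i+1}<\min\{\epsilon_i/2,\eta_i/6\}$ and continue.

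By (a) and (b),
$$|F_{i+1}(x,p)-F_i(x,q)|<\epsilon_i+\epsilon_{i+1}$$
for all $i\geq 1$, $x\in X$ and $p,q\in T$. Hence $F_i(x,p)$ converges, uniformly in
$(x,p)$, to a map $h(x)$ which does not depend on $p$.

By (b), the distance from $h(x)$ to $F_i(x\times T)$ is at most
$\sum_{m>i}\epsilon_m<\eta_i/3$. Thus $h(x)\neq h(y)$ if $d(x,y)\geq\epsilon_i$,
and so $h$ is an embedding.

Given a plane $P$, choose $p_i$ with $F_i(X\times p_i)\cap P=\emptyset$. The maps
$h(x)\mapsto F_i(x,p_i)$ miss $P$ and converge to the inclusion of $h(X)$.
$\black$

\section{Folding a cylinder}
\label{folding}
Here we construct refinements and obtain the following result.

\begin{theorem}
\label{folding-theorem}
Let $j\geq\lfloor k/2\rfloor+2$.

(i) Let $K$ be a polyhedron of dimension $\leq k$ which admits an evasive
semialgebraic embedding $K\times I^2\lo\re^n$. Then $K$ has an embedding in $\re^n$
whose image is removable from all planes.

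(ii) If $n\geq 2k+3$, every compactum of dimension $\leq k$ has an embedding in
$\re^n$ whose image is removable from all planes.
\end{theorem}

The main step is an embedding of the cylinder $K\times I$ into itself. It makes
the vertical segments short, and it keeps each level near its old position except
for a part lying near a polyhedron of about half the dimension.

Two devices in the construction are old. The first is the join coordinate between
a skeleton and its dual, whose level sets lie near low-dimensional polyhedra. It
appears in \v{C}ernavskii's dimension-raising maps and in Gromov's examples on
width \cite{gromov}. The second is the stretching along a join used in Stallings'
engulfing \cite{stallings}.

\begin{proposition}
\label{fold}
Let $K$ be a polyhedron of dimension $\leq k$ and let $0<\rho<1$. There is a
subpolyhedron $Z\subset K$ with $\dim Z\leq\lfloor k/2\rfloor$ such that for every
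$0<\eta<\rho$ there is a semialgebraic embedding $R:K\times I\lo K\times I$ with
these properties:

(i) for $x\in K$, the set $R(x\times I)$ has diameter $<\rho$ and lies in
$O_\rho(x)\times I$;

(ii) for $\tau\in I$,
$\ R(K\times\tau)\subset O_\eta(K\times\tau)\cup O_\eta(Z\times I)$.
\end{proposition}
{\bf Proof.} Put $l=\lfloor k/2\rfloor$. Triangulate $K$ with mesh $<\rho$ and pass
to the barycentric subdivision. Let $L$ be the full subcomplex spanned by the
barycenters of the simplexes of dimension $\leq l$, and let $L'$ be the full
subcomplex spanned by the remaining vertices. Then $\dim L\leq l$ and
$\dim L'\leq k-l-1\leq l$. Set $Z=L\cup L'$.

Let $t:K\lo I$ be the simplicial map equal to $0$ on $L$ and to $1$ on $L'$. A point
$x\in K\setminus Z$ is written uniquely as
$$x=(1-t(x))a+t(x)b,$$
where $a\in L$ and $b\in L'$ lie in a common simplex.

For $s\in I$ consider the interval
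$$J_s=[(1-\eta^2)s,\ (1-\eta^2)s+\eta^2]\subset I .$$
It has length $\eta^2$ and contains $s$. Let $\psi_s:I\lo I$ increase linearly from
$0$ to $1$ on $J_s$ and be constant on either side of $J_s$. Then
$$\varphi_s(u)=\eta u+(1-\eta)\psi_s(u)$$
is an increasing homeomorphism of $I$. Define a homeomorphism $g_s$ of $K$ to be the
identity on $Z$ and, elsewhere,
$$g_s((1-u)a+ub)=(1-\varphi_s(u))a+\varphi_s(u)b .$$
It preserves every simplex, and $g_s(x)$ is continuous and semialgebraic in $(x,s)$.
Now put
$$R(x,\tau)=(g_s(x),s),\qquad\mbox{where}\quad s=(1-\eta)t(x)+\eta\tau .$$
The point $R(x,\tau)$ determines $s$, then $x$, then $\tau$. So $R$ is an embedding.

For fixed $x$, the point $g_s(x)$ stays in a simplex containing $x$, and $s$ varies
in an interval of length $\eta$. This gives (i).

To prove (ii), suppose first that $|t(x)-\tau|\leq\eta$. Then
$$|s-\tau|=(1-\eta)|t(x)-\tau|<\eta,$$
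so $R(x,\tau)\in O_\eta(K\times\tau)$. Suppose next that $|t(x)-\tau|>\eta$. Then
$$|t(x)-s|=\eta|t(x)-\tau|>\eta^2,$$
so $t(x)\notin J_s$, and hence $\varphi_s(t(x))\in[0,\eta]\cup[1-\eta,1]$. Since
simplexes have diameter $<1$, we get $R(x,\tau)\in O_\eta(Z\times I)$. $\black$

\begin{proposition}
\label{refine-tube}
Let $K$ be a polyhedron of dimension $\leq k$ and let $j\geq\lfloor k/2\rfloor+2$.
For every $\epsilon>0$, every evasive semialgebraic embedding
$E:K\times I^2\lo\re^n$ has an $\epsilon$-refinement which is again an evasive
semialgebraic embedding.
\end{proposition}
{\bf Proof.} Take $S$ and $\delta$ from Proposition \ref{finite}. Reparametrizing
$I^2$ by a PL homeomorphism does not change the tracks, so we may assume that
$S\subset I\times\{1/2\}$. Put $\mu=\min\{\epsilon,\delta\}/4$ and make the following
choices, in this order.

\begin{enumerate}
\item Choose $0<\rho<1/2$ such that $E$ takes points at distance $<\rho$ to points
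at distance $<\mu$. Let $Z$ be given by Proposition \ref{fold}.

\item Choose distinct points $v_1,\dots,v_N$ in $J=[1/2,\,1/2+\rho/2]$. The sets
$Y_i=E(Z\times I\times v_i)$ are pairwise disjoint and semialgebraic, and
$\dim Y_i\leq\lfloor k/2\rfloor+1\leq j-1$.

\item By Proposition \ref{general-position} and $(\dagger)$, choose a compactly
supported PL homeomorphism $\theta$ moving points by less than $\mu$, and
$\gamma>0$, such that every plane is at distance $>\gamma$ from some $\theta(Y_i)$.

\item Choose $0<\eta<\rho$ such that $\theta\circ E$ takes points at distance $<\eta$
to points at distance $<\gamma$. Let $R$ be given by Proposition \ref{fold}.
\end{enumerate}

Identify $I\times J$ linearly with $I^2$ and define
$$E':K\times I\times J\lo\re^n,\qquad E'(x,\tau,v)=\theta(E(R(x,\tau),v)).$$
This is a semialgebraic embedding, so (c) holds. The set $R(x\times I)\times J$ has
diameter $<\rho$ and lies in $O_\rho(x\times I^2)$. Hence the track of $E'$ at $x$
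has diameter $<3\mu$ and lies within $2\mu$ of the track of $E$ at $x$. This gives
(a) and (b).

It remains to show that $E'$ is evasive. Given a plane $P$, choose $\tau$ and $i$
such that
$${\rm dist}(P,E(K\times(\tau,1/2)))>\delta
\quad\mbox{and}\quad {\rm dist}(P,\theta(Y_i))>\gamma .$$
Let $x\in K$. If $R(x,\tau)\in O_\eta(K\times\tau)$, the point $(R(x,\tau),v_i)$ is
within $\rho$ of $K\times(\tau,1/2)$, and so $E'(x,\tau,v_i)$ is within $2\mu<\delta$
of $E(K\times(\tau,1/2))$. Otherwise $R(x,\tau)\in O_\eta(Z\times I)$, and
$E'(x,\tau,v_i)$ is within $\gamma$ of $\theta(Y_i)$. In both cases
$E'(x,\tau,v_i)\notin P$. Thus $P$ misses the section of $E'$ at $(\tau,v_i)$.
$\black$

\begin{proposition}
\label{refine-map}
Let $X$ be a compactum of dimension $\leq k$, let $j\geq\lfloor k/2\rfloor+2$ and let
$n\geq 2k+3$. For every $\epsilon>0$, every evasive map $F:X\times I\lo\re^n$ has an
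evasive $\epsilon$-refinement.
\end{proposition}
{\bf Proof.} Take a map $\kappa$ of $X$ onto a polyhedron $K$ of dimension $\leq k$
with fibers of diameter $<\epsilon$. If the fibers are small enough, there is a PL map
$G:K\times I\lo\re^n$ such that $G\circ(\kappa\times{\rm id})$ is as close to $F$ as we
wish. We make it $\epsilon/4$-close to $F$ and, by Proposition \ref{finite}, evasive.
Since $\kappa$ is onto, $G$ is evasive too.

Take $S$ and $\delta$ for $G$ from Proposition \ref{finite} and put
$\mu=\min\{\epsilon,\delta\}/8$. Choose $0<\rho<1$ such that $G$ takes points at
distance $<\rho$ to points at distance $<\mu$, and let $Z$ be given by
Proposition \ref{fold}. The polyhedron $Y=G(Z\times I)$ has dimension $\leq j-1$. By
Proposition \ref{general-position} and $(\dagger)$ there are vectors $a_1,\dots,a_N$ of
length $<\mu$, and $\gamma>0$, such that every plane is at distance $>\gamma$ from some
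$Y+a_i$. Choose $0<\eta<\rho$ such that $G$ takes points at distance $<\eta$ to points
at distance $<\gamma$, and let $R$ be given by Proposition \ref{fold}.

Consider the finitely many maps
$$f_{\tau,i}:K\lo\re^n,\qquad f_{\tau,i}(y)=G(R(y,\tau))+a_i,
\qquad \tau\in S,\ 1\leq i\leq N .$$
The image of $f_{\tau,i}$ lies in $O_{2\mu}(G(K\times\tau))\cup O_\gamma(Y+a_i)$. Hence
every plane misses one of these images. List the maps in any order and join consecutive
ones by straight-line homotopies. The result is an evasive map $G':K\times I\lo\re^n$.

The track $G'(y\times I)$ lies in the open ball of radius $2\mu$ about $G(R(y,0))$, and
this center is within $\mu$ of $G(y\times I)$. Since $n\geq 2\dim(K\times I)+1$, a small
perturbation turns $G'$ into an embedding and preserves all these properties. Then
$G'\circ(\kappa\times{\rm id})$ is an evasive $\epsilon$-refinement of $F$. $\black$
\\\\
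{\bf Proof of Theorem \ref{folding-theorem}.} Part (i) follows from Propositions
\ref{refine-tube} and \ref{limit}.

For (ii), take a path $\alpha:I\lo\re^n$ whose image lies in no hyperplane. The map
$F(x,\tau)=\alpha(\tau)$ is evasive. So the collection of all evasive maps
$X\times I\lo\re^n$ is non-empty, and Propositions \ref{refine-map} and \ref{limit}
apply. $\black$

\section{The plus construction in codimension two}
\label{plus}
To apply Theorem \ref{folding-theorem} to a $k$-manifold $M$ in $\re^{k+2}$ with $j=k$,
we want parallel copies of $M$ lying near disjoint $(k-1)$-dimensional polyhedra. The
next theorem supplies them.

\begin{theorem}
\label{thin-filling}
Let $M$ be a closed connected orientable smooth $k$-manifold, $k\geq 3$, which embeds
smoothly in $\re^{k+2}$. Then $M$ bounds a compact PL manifold $V$ which collapses to a
polyhedron of dimension $\leq k-1$ in its interior, and such that $V\times I$ has a PL
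embedding in $\re^{k+2}$.
\end{theorem}

In this section $n=k+2\geq 5$. The first step follows the plus construction of
\cite{levin}: $2$-cells kill a subgroup of the fundamental group of the complement,
which need not be perfect, and $3$-cells remove the free homology that the $2$-cells
create. Performing such a construction by surgery goes back to Kervaire
\cite{kervaire}. The second step is the handle exchange on a Seifert hypersurface used
by Levine \cite{levine}. We claim no novelty for either technique.

\begin{proposition}
\label{plus-construction}
For $M$ as in Theorem \ref{thin-filling} there is a smooth embedding of $M$ in a
homotopy $n$-sphere $\Sigma$ with $\pi_1(\Sigma\setminus M)=\z$.
\end{proposition}
{\bf Proof.} Let $M\subset S^n$ and $U=S^n\setminus M$. By Alexander duality
$H_1(U)=\z$. Since $\pi_1(U)$ is finitely generated, its commutator subgroup is the
normal closure of finitely many elements. Represent them by $r$ disjoint embedded circles
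in $U$. These circles form a trivial link in $S^n$, and we perform surgery on them with
the standard framings of a trivial link. This turns $S^n$ into the connected sum $S'$ of
$r$ copies of $S^2\times S^{n-2}$. The manifold $M$ is untouched, and
$U'=S'\setminus M$ has fundamental group $\z$.

In the exact sequence
$$H_2(U')\lo H_2(S')\lo H_2(S',U')\lo H_1(U')\lo 0$$
both $H_2(S',U')$ and $H_1(U')$ are infinite cyclic. Hence $H_2(U')$ maps onto
$H_2(S')=\z^r$. Since $H_2(\pi_1(U'))=0$, Hopf's theorem shows that every class in
$H_2(U')$ is spherical. As $n\geq 5$, a basis of $H_2(S')$ is therefore represented by
disjoint embedded $2$-spheres in $U'$. Their normal bundles are trivial, because $S'$ is
stably parallelizable and $n-2\geq 3$. Let $\Sigma$ be the result of surgery on these
spheres. Such surgeries do not change fundamental groups, so $\pi_1(\Sigma)=1$ and
$\pi_1(\Sigma\setminus M)=\z$.

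Let $S'_0$ be the complement in $S'$ of open tubular neighborhoods of the spheres. The
group $H_i(S',S'_0)$ vanishes for $i<n-2$. The map
$H_{n-2}(S')\lo H_{n-2}(S',S'_0)=\z^r$ is given by the intersection numbers with the
spheres, so it is an isomorphism by Poincar\'e duality. Thus $H_i(S'_0)=H_i(S')$ for
$i\leq n-3$.

Up to homotopy, $\Sigma$ is obtained from $S'_0$ by attaching $3$-cells along a basis of
$H_2(S'_0)$ and then $n$-cells. Hence $H_i(\Sigma)=0$ for $0<i\leq n-3$. Since
$n-3\geq\lfloor n/2\rfloor$, Poincar\'e duality shows that $\Sigma$ is a homotopy sphere.
$\black$

\begin{proposition}
\label{seifert}
Let $M\subset\Sigma$ be as in Proposition \ref{plus-construction}. Then $M$ bounds a
compact two-sided smooth hypersurface $V\subset\Sigma$ which has a handle decomposition
with all handles of index $\leq k-1$.
\end{proposition}
{\bf Proof.} As a null-homologous oriented submanifold of codimension $2$, $M$ bounds a
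compact connected oriented hypersurface $V$ \cite[Chapter VIII]{kirby}.

We modify $V$ by handle exchanges. Let $\Delta\subset\Sigma\setminus M$ be an embedded
$2$-disk which meets $V$ exactly in $\partial\Delta$ and is normal to $V$ there. Thicken
it to a thin handle $\Delta\times D^k$ meeting $V$ in $\partial\Delta\times D^k$, and
replace $\partial\Delta\times D^k$ in $V$ by $\Delta\times S^{k-1}$. The new hypersurface
is obtained from $V$ by a surgery on the circle $\partial\Delta$. Since $\dim V\geq 4$,
it is connected and orientable, and its fundamental group is the quotient of $\pi_1(V)$
by the normal closure of $\partial\Delta$.

First we make $V$ simply connected. Represent generators of $\pi_1(V)$, up to conjugacy,
by disjoint embedded circles in the interior of $V$. They can be pushed off $V$, so they
have linking number zero with $M$ and are null-homotopic in $\Sigma\setminus M$. As
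$n\geq 5$, they bound disjoint embedded disks in $\Sigma\setminus M$ which are normal to
$V$ along their boundaries and transverse to $V$ elsewhere. The disks meet $V$ in finitely
many circles. A handle exchange along an innermost subdisk removes one of these circles
and leaves the others in place. Once all the circles, including the boundary circles, have
been removed, $V$ is simply connected.

By van Kampen's theorem we now have $\pi_1(\Sigma\setminus M)=\pi_1(\Sigma\setminus V)*\z$.
This group is $\z$, so $\Sigma\setminus V$ is simply connected.

Next take a handle decomposition of $V$ on a collar $M\times I$ without $0$-handles. The
union of the collar and the $1$-handles is a boundary connected sum of $M\times I$ with
copies of $S^1\times D^k$. Since $\Sigma\setminus V$ is simply connected and $n\geq 5$, the
core circles $S^1\times 0$ of these copies bound disjoint embedded disks, normal to $V$,
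whose interiors miss $V$. Exchange handles along these disks. Each summand $S^1\times D^k$
is replaced by
$$(S^1\times S^{k-1}\times I)\cup(D^2\times S^{k-1})\cong D^2\times S^{k-1},$$
and the rest of $V$ is unchanged. A boundary connected sum with $D^2\times S^{k-1}$ amounts
to attaching a handle of index $k-1\geq 2$. So the new $V$ is built on $M\times I$ from
handles of index $\geq 2$. The dual decomposition has all handles of index $\leq k-1$.
$\black$
\\\\
{\bf Proof of Theorem \ref{thin-filling}.} Take $V\subset\Sigma$ from Proposition
\ref{seifert}, together with a product neighborhood $V\times I$, and pass to smooth
triangulations. A manifold built from handles of index $\leq k-1$ collapses to a polyhedron
of dimension $\leq k-1$ in its interior \cite[Chapter 6]{rs}. By the generalized Poincar\'e
theorem, a smooth homotopy sphere of dimension $n\geq 5$ is PL homeomorphic to $S^n$ (see
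\cite[\S 9]{milnor}). Deleting a point outside $V\times I$ gives the required embedding.
$\black$

\section{Main result}
\label{main-result}
We can now produce the initial evasive embedding and prove the statements of the
introduction.

\begin{proposition}
\label{start}
Let $V$ be a compact PL manifold which collapses to a polyhedron $C$ of dimension
$\leq j-1$ in its interior, and suppose that $V\times I$ has a PL embedding in $\re^n$.
Then there is a PL embedding $\partial V\times I^2\lo\re^n$ which is evasive for the planes
of codimension $j$.
\end{proposition}
{\bf Proof.} Regard $V\times I$ as a subset of $\re^n$ and choose distinct
$v_1,\dots,v_N\in I$. By Proposition \ref{general-position} and $(\dagger)$, there are a PL
homeomorphism $\theta$ of $\re^n$ and a neighborhood $O$ of $C$ in $V$ such that every
plane of codimension $j$ misses one of the sets $\theta(O\times v_i)$.

The manifold $V$ is a regular neighborhood of $C$. The region between $\partial V$ and a
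smaller regular neighborhood contained in $O$ is a collar \cite[Chapter 3]{rs}. So there is a
PL embedding $c:\partial V\times I\lo V$ with $c(\partial V\times 1)\subset O$. Put
$E(x,\tau,v)=\theta(c(x,\tau),v)$. Every plane of codimension $j$ misses one of the sections
of $E$ at the points $(1,v_i)$. $\black$
\\\\
{\bf Proof of Theorem \ref{main}.} A plane of codimension $>j$ lies in a plane of codimension
$j$, so in each part it suffices to treat the smallest codimension.

(i) Take $n=k+2$ and $j=k$. Since $k\geq 3$, we have $j\geq\lfloor k/2\rfloor+2$. Theorem
\ref{thin-filling} and Proposition \ref{start} give an evasive PL embedding of $M\times I^2$,
and Theorem \ref{folding-theorem}(i) applies.

(ii) Take $n=k+2$ and $j=\lfloor k/2\rfloor+2$. Apply Proposition \ref{start} to
$V=I^{k+1}$, with $C$ a point, and then Theorem \ref{folding-theorem}(i).

(iii) This is Theorem \ref{folding-theorem}(ii). $\black$
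\\\\
{\bf Proof of Corollary \ref{cells}.} The positive cases were recalled in the introduction.

Let $k\geq 3$ and $n\geq k+2$. A closed subset of a compactum removable from a plane is also
removable from it. So Theorem \ref{main}(ii) gives a $k$-cell $X\subset\re^{k+2}$ removable
from all planes of codimension $k$ in $\re^{k+2}$. Regard $\re^{k+2}$ as a subspace of
$\re^n$, and let $P\subset\re^n$ be a plane of codimension $k$ which meets $X$. If $P$ is
transverse to $\re^{k+2}$, then $P\cap\re^{k+2}$ has codimension $k$ in $\re^{k+2}$, and we
remove $X$ from it inside $\re^{k+2}$. Otherwise $P$ and $\re^{k+2}$ lie in a common
hyperplane, and a small translation takes $X$ off that hyperplane. $\black$
\\\\
{\bf Proof of Corollary \ref{area}.} Let $h:I^k\lo\re^{k+2}$ be an embedding whose image is
removable from all planes of codimension $k$.

We first show that ${\cal L}(h)>0$. Approximating $h^{-1}$, we find a Lipschitz map
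$r:\re^{k+2}\lo\re^k$, with Lipschitz constant $\Lambda$, such that $|r(h(x))-x|<1/8$ on
$I^k$. If $g$ is a PL map close enough to $h$, then $r\circ g$ moves points by less than
$1/4$, so its image contains $[1/4,3/4]^k$. Hence the area of $g$ is at least
$(2\Lambda)^{-k}$.

Now let $f=\pi\circ h$. If $\pi$ is not surjective, then clearly ${\cal L}(f)=0$, so assume
that it is. Divide $\re^k$ into cubes of side $\epsilon$, and let $y_1,\dots,y_m$ be the
centers of the cubes that meet $O_\epsilon(f(I^k))$. Since $h(I^k)$ is removable from the
plane $\pi^{-1}(y_i)$, there is a map $f_i:I^k\lo\re^k\setminus\{y_i\}$ with
$|f_i-f|<\epsilon/4$. Take functions $\lambda_i:I^k\lo I$ equal to $1$ where
$|f-y_i|\leq\epsilon/4$ and to $0$ where $|f-y_i|\geq\epsilon/2$. At each point at most one of
them is non-zero. The map
$$f'=f+\sum_i\lambda_i(f_i-f)$$
is $\epsilon/4$-close to $f$. It misses every $y_i$, because $f'(x)=y_i$ would force
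$\lambda_i(x)=1$ and hence $f_i(x)=y_i$.

Radial projection from the centers pushes $f'$ into the $(k-1)$-skeleton of the grid, where
we approximate it by a PL map. This PL map has area zero and is $(\sqrt{k}+1)\epsilon$-close
to $f$. Thus ${\cal L}(f)=0$. $\black$

\section{Remarks}
\label{remarks}
Let $s(k)$ be the largest $j$ such that every topological $k$-cell in a Euclidean space has a
stable intersection with a plane of codimension $j$. For $k\geq 2$ every $k$-cell contains a
$2$-cell, so Theorems \ref{dlr} and \ref{main} give
$$2\leq s(k)\leq\lfloor k/2\rfloor+1 .$$
In particular $s(2)=s(3)=2$. We have no better lower bound for larger $k$.

\begin{problem}
Is $s(k)=\lfloor k/2\rfloor+1$? Does $s(k)$ at least tend to infinity?
\end{problem}

The ambient dimension in parts (i) and (ii) of Theorem \ref{main} is the least possible,
since Conjecture \ref{conjecture} holds for $n\leq k+1$. We do not know the optimal ambient
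dimension in part (iii).

\begin{problem}
Let $X\subset\re^n$ be a compactum with $3\leq\dim X\leq n-2$. Can $X$ be re-embedded in the
same $\re^n$ so as to be removable from all planes of codimension $\dim X$?
\end{problem}

\end{document}
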